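\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Coadjoint orbits and Euler numbers]{Coadjoint orbits of unitriangular groups, Euler numbers and a conjecture of Kirillov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\begin{abstract}
Let $k(U_n(q))$ be the number of conjugacy classes of the group of upper unitriangular $n\times n$ matrices over $\mathbb{F}_q$. We show that the numbers of indecomposable coadjoint orbits satisfy Andr\'e's recurrence for the Euler numbers, up to a correction term equal to $q+1$ times a number of orbits of a parabolic subgroup. We deduce Kirillov's conjecture that, for all $n$, $k(U_n(2))$ is at least the Euler number $E_{n+1}$ and $k(U_n(3))$ is at least the Springer number $S_n$. We extend the inequality to every $q$, determine when equality holds, and refine it to the entries of the Euler--Bernoulli triangle.
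\end{abstract}

\maketitle

\section*{Introduction}

Let $U_n(q)$ be the group of upper unitriangular $n\times n$ matrices over the finite field $\mathbb{F}_q$, let $B_n(q)$ be the group of all invertible upper triangular matrices, and let $\fu_n$ be the space of strictly upper triangular matrices. Both groups act by conjugation on $\fu_n$ and on its dual $\fu_n^*$. The number of $U_n(q)$-orbits in $\fu_n^*$ is the class number $k(U_n(q))$. This paper compares these numbers with the Euler numbers $E_n$ and the Springer numbers $S_n$, defined by
$$
\sum_{n\geq 0}E_n\frac{x^n}{n!}=\sec x+\tan x,\qquad
\sum_{n\geq 0}S_n\frac{x^n}{n!}=\frac{1}{\cos x-\sin x}.
$$
They count alternating permutations \cite{andre} and their signed analogues \cite{springer,arnold}, respectively.

In his work on the orbit method over finite fields \cite{K93,K95}, Kirillov noticed that the class numbers for the smallest fields stay remarkably close to these sequences.
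$$
\begin{array}{c|rrrrrr}
n&1&2&3&4&5&6\\ \hline
k(U_n(2))&1&2&5&16&61&275\\
E_{n+1}&1&2&5&16&61&272\\ \hline
k(U_n(3))&1&3&11&57&361&2891\\
S_n&1&3&11&57&361&2763
\end{array}
$$
Pak and Soffer record his conjecture in the following form \cite[Conjecture 7.1]{PS}. They write the Springer bound with index $n+1$, and we use the indexing of the table.

\begin{conjecture}[Kirillov]
For all $n\geq 1$ we have $k(U_n(2))\geq E_{n+1}$ and $k(U_n(3))\geq S_n$.
\end{conjecture}

The numbers $k(U_n(q))$ have been found by computer, for $n\leq 13$ by Vera-L\'opez and Arregi \cite{VA} and for $n\leq 16$ by Pak and Soffer \cite{PS}. As noted in \cite{PS}, the conjecture holds for all sufficiently large $n$, because $k(U_n(q))\geq q^{n^2/12+o(n^2)}$ by a theorem of Higman \cite{higman}. Lim \cite{lim} has recently given an explicit lower bound of the form $C_n(q-1)^{\lfloor n(n+6)/12\rfloor}$, which is suited to large $q$. These results leave the conjecture open in an intermediate range of $n$, and they give no reason for the Euler and Springer numbers to appear.

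We prove the conjecture by one argument for all $n$ and all $q$. Define polynomials $K_n(q)$ by
$$
\sum_{n\geq 0}K_n(q)\frac{x^n}{n!}=\bigl(1-\sin((q-1)x)\bigr)^{-1/(q-1)},
$$
so that $K_n(2)=E_{n+1}$ and $K_n(3)=S_n$.

\begin{theorem}\label{main}
For every $n\geq 1$ and every prime power $q$, the difference $k(U_n(q))-K_n(q)$ is a non-negative integer multiple of $(q-1)^5(q+1)$. It is zero if and only if $n\leq 5$. In particular, Kirillov's conjecture is true.
\end{theorem}

The Euler numbers are the row sums of the Euler--Bernoulli triangle \cite{entringer,arnold}. Its entries $E(n,j)$, for $0\leq j\leq n$, are given by $E(0,0)=1$ and
$$
E(n,0)=0,\qquad E(n,j)=E(n,j-1)+E(n-1,n-j)\quad\text{for }1\leq j\leq n.
$$
The inequality for $q=2$ holds entry by entry. Let $e_{ij}$ denote the matrix units. The \emph{pivot} of $\xi\in\fu_n^*$ is the least $j<n$ with $\xi(e_{jn})\neq 0$, or $n$ if there is no such $j$. It is constant on $B_n(q)$-orbits.

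\begin{theorem}\label{triangle}
Let $1\leq j\leq n$. The number of $B_n(q)$-orbits in $\fu_n^*$ with pivot $j$ is at least $E(n,j)$, and is congruent to $E(n,j)$ modulo $q+1$. In particular, $U_n(2)$ has at least $E(n,j)$ coadjoint orbits with pivot $j$.
\end{theorem}

Both theorems come from an exact formula. The $B_n(q)$-orbits in $\fu_n^*$ are isomorphism classes in a Krull--Schmidt category. If $a_n$ denotes the number of indecomposable ones, then for $n\geq 3$
\begin{equation}\label{recurrence}
a_n=\frac12\sum_{i=0}^{n-2}\binom{n-2}{i}a_{i+1}a_{n-1-i}+(q+1)c_n,
\end{equation}
where $c_n$ is the corresponding number for the parabolic subgroup with block sizes $2,1,\dots,1$. Without its last term, (\ref{recurrence}) is Andr\'e's recurrence for $E_{n-1}$. This accounts for the table above: $c_n=0$ for $n\leq 5$, and the discrepancies $3$ and $128$ at $n=6$ are both caused by a single parabolic orbit.

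Section 1 collects the generating functions we need. In Section 2 we set up the category and express $k(U_n(q))$ in terms of the numbers $a_m$. In Section 3 we study the passage from the Borel subgroup to the parabolic subgroup. Section 4 states the classification behind (\ref{recurrence}) and derives Theorems \ref{main} and \ref{triangle} from it. The classification is proved in Section 5.

\section{Euler numbers and generating functions}

\subsection{Euler and Springer numbers}

Put $T(z)=\sec z+\tan z$. Then
\begin{equation}\label{ode}
T'=\frac{1+T^2}{2}=\frac{T}{\cos z}=\frac{1}{1-\sin z},\qquad T''=TT'.
\end{equation}
The first equality is Andr\'e's recurrence \cite{andre}: $E_0=E_1=1$ and
\begin{equation}\label{andre}
E_{m+1}=\frac12\sum_{i=0}^{m}\binom{m}{i}E_iE_{m-i}\quad\text{for }m\geq 1.
\end{equation}
Since $T''=TT'$ and $T'(0)=1$, we also have
\begin{equation}\label{exp}
\exp\Bigl(\sum_{m\geq 1}E_{m-1}\frac{z^m}{m!}\Bigr)=T'(z).
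\end{equation}
Let $\Pi_n$ denote the set of partitions of $\{1,\dots,n\}$ into non-empty blocks.

\begin{lemma}\label{Kformula}
We have $K_n(2)=E_{n+1}$, $K_n(3)=S_n$ and
$$
K_n(q)=\sum_{\pi\in\Pi_n}\ \prod_{I\in\pi}(q-1)^{|I|-1}E_{|I|-1}.
$$
\end{lemma}

\begin{proof}
The first equality follows from (\ref{ode}), and the second from $1-\sin 2x=(\cos x-\sin x)^2$. Let $v=q-1$. By the exponential formula and (\ref{exp}), the sums over $\Pi_n$ have exponential generating function
$$
\exp\Bigl(\frac1v\sum_{m\geq1}E_{m-1}\frac{(vx)^m}{m!}\Bigr)=T'(vx)^{1/v}=(1-\sin vx)^{-1/v}.
$$
\end{proof}

\subsection{The Euler--Bernoulli triangle}

The generating function of the triangle is well known. We include a proof in the form we need. Let
$$
G(x,y)=\sum_{r,s\geq 0}E(r+s,r)\frac{x^ry^s}{r!\,s!}.
$$

\begin{lemma}\label{Glemma}
We have $G(0,y)=1$, $(\partial_xG)(0,y)=T(y)$ and
$$
\partial_x^2G=T(x+y)\,\partial_xG,\qquad \partial_x\partial_yG=T'(x+y)\,G.
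$$
Moreover $E(n,n)=E_n$.
\end{lemma}

\begin{proof}
The recursive definition of the triangle says that $G$ is the unique power series with $G(0,y)=1$ and $(\partial_x-\partial_y)G(x,y)=G(y,x)$. The series $(\cos y+\sin x)/\cos(x+y)$ has both properties, so it equals $G$. The addition formulas now give
$$
G=T(x+y)\cos y-\sin y=\cos x+T(x+y)\sin x.
$$
Hence $\partial_xG=T'(x+y)\cos y$ and $\partial_yG=T'(x+y)\sin x$, and the identities follow from (\ref{ode}). Finally $G(x,0)=T(x)$.
\end{proof}

\section{Coadjoint orbits and flagged spaces}

Let $F$ be any field. We take $F=\mathbb{F}_q$ whenever we count. Treating orbits of parabolic subgroups as objects of an additive category is a standard device, see for example \cite{HR} for the adjoint action. We use a version for the coadjoint action.

\subsection{A Krull--Schmidt category}

Fix $n$. A \emph{flagged space} is a finite dimensional $F$-vector space $V$ with subspaces
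$$
0=V_0\subseteq V_1\subseteq\dots\subseteq V_n=V.
$$
Its \emph{type} is $(d_1,\dots,d_n)$, where $d_i=\dim V_i/V_{i-1}$, and its \emph{support} is $\{i\mid d_i\neq 0\}$. Let $\fp(V,V')$ be the space of linear maps $f:V\to V'$ with $fV_i\subseteq V'_i$ for all $i$. The algebra $\fp(V)=\fp(V,V)$ has radical
$$
\fu(V)=\{f\mid fV_i\subseteq V_{i-1}\text{ for all }i\geq 1\}.
$$
Under the trace form, $\fp(V)$ is the annihilator of $\fu(V)$. We therefore identify $\fu(V)^*$ with $\End_F(V)/\fp(V)$, the class of $X$ being the functional $u\mapsto\tr(Xu)$.

\begin{definition}
The category $\cC$ has as objects the pairs $M=(V,\xi)$, where $V$ is a flagged space and $\xi\in\fu(V)^*$. If $\xi$ and $\xi'$ are represented by $X$ and $X'$, then a morphism $(V,\xi)\to(V',\xi')$ is a map $f\in\fp(V,V')$ with $fX-X'f\in\fp(V,V')$.
\end{definition}

This condition does not depend on the representatives. Taking traces, we get
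\begin{equation}\label{end}
\End M=\{f\in\fp(V)\mid \xi(fu-uf)=0\text{ for all }u\in\fu(V)\}.
\end{equation}
The isomorphism classes of objects of a given type are the orbits of the parabolic group $\fp(V)^\times$ in $\fu(V)^*$. For type $(1,\dots,1)$ and $F=\mathbb{F}_q$ they are the $B_n(q)$-orbits in $\fu_n^*$.

The category $\cC$ is additive and its morphism spaces are finite dimensional. If $e\in\End M$ is idempotent, then $V=eV\oplus(1-e)V$ as flagged spaces, and $eX(1-e)$ and $(1-e)Xe$ lie in $\fp(V)$. So $\xi$ has a block diagonal representative, and $e$ splits. It follows that the Krull--Schmidt theorem holds in $\cC$, and that $M$ is indecomposable if and only if $\End M$ is local.

\subsection{Thin objects}

An object is \emph{thin} if $d_i\leq 1$ for all $i$. Thin objects with supports of the same size correspond to one another by renumbering the steps of the flag in an order preserving way. Let $a_m$ be the number of isomorphism classes of indecomposable thin objects with a given support of size $m$. Clearly $a_1=1$. A thin object of dimension two is indecomposable exactly when $\xi\neq 0$, and so $a_2=1$.

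An endomorphism $f$ of a thin object acts on each non-zero quotient $V_i/V_{i-1}$ by a scalar $f_i$.

\begin{lemma}\label{scalars}
If $M$ is thin and $f\in\End M$, then $f_i=f_j$ whenever $i$ and $j$ lie in the support of the same indecomposable summand of $M$.
\end{lemma}

\begin{proof}
Different summands have disjoint supports, so maps between them do not contribute to the scalars $f_i$. We may thus assume that $\End M$ is local. Then $f-f_i$ is not invertible, hence nilpotent, and so $f_j=f_i$.
\end{proof}

Exponential formulas of the following kind were obtained by Mozgovoy \cite{mozgovoy}. We give a direct proof in the coadjoint setting.

\begin{lemma}\label{kformula}
We have
$$
k(U_n(q))=\sum_{\pi\in\Pi_n}\ \prod_{I\in\pi}(q-1)^{|I|-1}a_{|I|}.
$$
\end{lemma}

\begin{proof}
Write $U=U_n(q)$ and $B=B_n(q)$. The map $g\mapsto g-1$ identifies the conjugacy classes of $U$ with the $U$-orbits in $\fu_n$. Each element of $U$ has equally many fixed points in $\fu_n$ and in $\fu_n^*$. By Burnside's lemma, $k(U)$ is therefore the number of $U$-orbits in $\fu_n^*$.

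By the Krull--Schmidt theorem, a $B$-orbit in $\fu_n^*$ is given by a partition $\pi\in\Pi_n$ together with an isomorphism class of indecomposable thin objects supported on each block. Let $M$ be the corresponding object. As $U$ is normal in $B$, the $B$-orbit is a union of $[B:U\cdot\Aut M]$ orbits of $U$. By Lemma \ref{scalars}, the image of $\Aut M$ in $B/U=(\mathbb{F}_q^\times)^n$ consists of tuples that are constant on the blocks of $\pi$. All such tuples occur, since each summand can be scaled separately. So the index is $(q-1)^{n-|\pi|}$, and the formula follows.
\end{proof}

\subsection{Pivots}

Let $M=(V,\xi)$ be an object with $d_n=1$. For $j<n$ we regard $\Hom_F(V/V_{n-1},V_j)$ as a subspace of $\fu(V)$. The \emph{pivot} $p(M)$ is the least $j<n$ such that $\xi$ is non-zero on this subspace, or $n$ if there is none. For type $(1,\dots,1)$ this agrees with the definition in the introduction.

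The pivot is an isomorphism invariant. It equals the pivot of the indecomposable summand of $M$ whose support contains $n$, and it belongs to the support of that summand. If $p(M)=n$, then the projection along $V_{n-1}$ onto a complementary line is an endomorphism, by (\ref{end}). So $p(M)=n$ if and only if this summand is one dimensional. The next lemma deals with the other extreme.

\begin{lemma}\label{corner}
Let $i<n$ be the least element of the support of $M$. If $p(M)=i$, then $M$ has an indecomposable thin summand with support $\{i,n\}$.
\end{lemma}

\begin{proof}
Let $X$ represent $\xi$. For $w\in V$ and $\varphi\in V^*$, write $w\otimes\varphi$ for the map $z\mapsto\varphi(z)w$. By assumption there are $w\in V_i$ and a functional $\varphi$ vanishing on $V_{n-1}$ with $\xi(w\otimes\varphi)=\varphi(Xw)=1$. Put
$$
w'=Xw,\qquad \lambda=\varphi(X^2w),\qquad \psi=\varphi X-\lambda\varphi.
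$$
Then $\psi(w)=\varphi(w')=1$ and $\psi(w')=\varphi(w)=0$, so $e=w\otimes\psi+w'\otimes\varphi$ is an idempotent of rank two. Every map with image in $V_i$, and every map vanishing on $V_{n-1}$, lies in $\fp(V)$. Hence $e\in\fp(V)$ and
$$
Xe-eX=(Xw'-\lambda w')\otimes\varphi-w\otimes\psi X\in\fp(V).
$$
Thus $e\in\End M$. Its image has basis $w,w'$ and support $\{i,n\}$, and it is indecomposable because $\xi(w\otimes\varphi)\neq0$.
\end{proof}

\section{Forgetting a line and extending a functional}\label{forget}

From now on $n\geq 3$. Let $M=(V,\xi)$ be of type $(1,\dots,1)$. Replacing the line $V_1$ by $0$ gives a flagged space $\overline V$ of type $(0,2,1,\dots,1)$, with $\fu(\overline V)\subset\fu(V)$. Let $\overline M$ be $\overline V$ together with the restriction of $\xi$. By (\ref{end}), $\End M\subseteq\End\overline M$.

To describe the fibres of $M\mapsto\overline M$, fix an object $N=(V,\eta)$ of type $(0,2,1,\dots,1)$. Write $\fu=\fu(V)$ and let $W$ be the plane $V_2$. For a line $L\subset W$, let $\fu_L$ be the algebra of maps which strictly lower the complete flag
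$$
0\subset L\subset W\subset V_3\subset\dots\subset V_n.
$$
Then $\fu=\{u\in\fu_L\mid uW=0\}$. So $\fu$ has codimension one in $\fu_L$ and contains $\fu_L^2$. Let $A_L$ be the affine line of all $\xi\in\fu_L^*$ which extend $\eta$.

Each pair $(L,\xi)$ with $\xi\in A_L$ defines an object $M(L,\xi)$ of type $(1,\dots,1)$ with $\overline{M(L,\xi)}=N$. Every $M$ with $\overline M\cong N$ is isomorphic to one of these. An isomorphism between two of them is the same as an automorphism of $N$ carrying one pair to the other. This gives the following lemma.

\begin{lemma}\label{pairs}
The isomorphism classes of objects $M$ of type $(1,\dots,1)$ with $\overline M\cong N$ correspond bijectively to the $\Aut N$-orbits of pairs $(L,\xi)$.
\end{lemma}

Let $\fs_L=\fu_L\cap\End N$. This is a nilpotent algebra, so $1+\fs_L$ is a subgroup of $\Aut N$. It fixes $L$ and acts on $A_L$. The next lemma is a version, over any field, of the familiar dichotomy for ideals of codimension one in the orbit method \cite{K62}.

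\begin{lemma}\label{dichotomy}
Let $L\subset W$ be a line.
\begin{itemize}
\item[(1)] If $\fs_L\subseteq\fu$, then $1+\fs_L$ acts transitively on $A_L$.
\item[(2)] If $\fs_L\not\subseteq\fu$, then $1+\fs_L$ acts trivially on $A_L$, and $\fs_L\subseteq\End M(L,\xi)$ for all $\xi\in A_L$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\fu_L^2\subseteq\fu$, there is an alternating form $\omega(x,y)=\eta(xy-yx)$ on $\fu_L$. By (\ref{end}), $\fs_L$ is the orthogonal space $\fu^\perp$ with respect to $\omega$. Let $x\in\fs_L$, $g=1+x$ and $\xi\in A_L$. For $y\in\fu_L$ we have $gyg^{-1}-y=x(yg^{-1})-(yg^{-1})x$ and $yg^{-1}-y\in\fu$. Hence
$$
\xi(gyg^{-1})-\xi(y)=\omega(x,yg^{-1})=\omega(x,y).
$$
So $g^{-1}$ acts on $A_L$ as translation by $\omega(x,-)\in(\fu_L/\fu)^*$.

Suppose that $\fs_L\subseteq\fu$. The radical $\fu_L^\perp$ of $\omega$ is contained in $\fs_L$, hence in $\fu$. Therefore
$$
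\dim\fs_L=\dim\fu_L-\dim\fu+\dim(\fu\cap\fu_L^\perp)=1+\dim\fu_L^\perp .
$$
Thus the linear map $x\mapsto\omega(x,-)$ from $\fs_L$ to the line $(\fu_L/\fu)^*$ is non-zero. All translations occur, which proves (1).

Suppose instead that there is $z\in\fs_L\setminus\fu$. Then $\fu_L=\fu\oplus Fz$. The element $z$ is orthogonal to $\fu$ and to itself, so it lies in the radical of $\omega$. Hence every $x\in\fs_L$ is orthogonal to both $\fu$ and $z$, that is $\omega(x,-)=0$. This gives both assertions of (2).
\end{proof}

Let $\Gamma\subseteq\End_F(W)$ be the algebra of restrictions to $W$ of the endomorphisms of $N$. An element of $\fs_L\setminus\fu$ restricts to a nilpotent element of $\Gamma$ with image $L$. So part (1) has the following consequence.

\begin{corollary}\label{oneclass}
If $\Gamma$ contains no nilpotent element with image $L$, then the objects $M(L,\xi)$, for $\xi\in A_L$, are all isomorphic.
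\end{corollary}

\section{Main results}

For $N$ of type $(0,2,1,\dots,1)$, let $\cI(N)$ be the set of isomorphism classes of indecomposable objects $M$ of type $(1,\dots,1)$ with $\overline M\cong N$. The next theorem carries the weight of the paper. Its point is that the size of $\cI(N)$ depends only on how $N$ decomposes, although the members of $\cI(N)$ depend on the algebra $\Gamma$.

\begin{theorem}\label{technical}
Let $F$ be any field, let $n\geq 3$ and let $N$ be of type $(0,2,1,\dots,1)$.
\begin{itemize}
\item[(1)] If $N$ is the direct sum of two indecomposable objects whose supports both contain $2$, then $\cI(N)$ has exactly one element.
\item[(2)] If $N$ is indecomposable, then $\cI(N)$ is in bijection with $\mathbb{P}^1(F)$.
\item[(3)] In all other cases $\cI(N)$ is empty.
\end{itemize}
\end{theorem}

We prove this in Section \ref{proof} and first draw the consequences. Let $F=\mathbb{F}_q$, and let $c_n$ be the number of isomorphism classes of indecomposable objects of type $(0,2,1,\dots,1)$ and dimension $n$. For non-negative integers $a$ and $b$, write $a\succeq b$ if $a-b$ is a non-negative multiple of $q+1$. This relation is transitive, and is preserved by sums and products.

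\begin{corollary}\label{reccor}
The recurrence {\rm(\ref{recurrence})} holds for all $n\geq3$, and $a_m\succeq E_{m-1}$ for all $m\geq 1$.
\end{corollary}

\begin{proof}
In case (1) of Theorem \ref{technical} the two summands are thin, with supports $\{2\}\cup I_1$ and $\{2\}\cup I_2$ for complementary subsets $I_1,I_2$ of $\{3,\dots,n\}$. One of these subsets may be empty, but $I_1\neq I_2$ since $n\geq 3$. By the Krull--Schmidt theorem the number of isomorphism classes of such $N$ is
$$
\sum_{\{I_1,I_2\}}a_{|I_1|+1}a_{|I_2|+1}=\frac12\sum_{i=0}^{n-2}\binom{n-2}{i}a_{i+1}a_{n-1-i},
$$
where the sum on the left is over unordered pairs. Summing $|\cI(N)|$ over all $N$ gives (\ref{recurrence}). We have $a_1=E_0$ and $a_2=E_1$. By induction and (\ref{andre}),
$$
a_n\succeq\sum_{\{I_1,I_2\}}E_{|I_1|}E_{|I_2|}=E_{n-1}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v=q-1$. By Lemmas \ref{Kformula} and \ref{kformula},
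\begin{equation}\label{difference}
k(U_n(q))-K_n(q)=\sum_{\pi\in\Pi_n}v^{n-|\pi|}\Bigl(\prod_{I\in\pi}a_{|I|}-\prod_{I\in\pi}E_{|I|-1}\Bigr).
\end{equation}
By Corollary \ref{reccor}, each bracket is a non-negative multiple of $q+1$. This proves that $k(U_n(q))\geq K_n(q)$, and with it Kirillov's conjecture.

For the remaining assertions we use two known class numbers (see \cite{VA,PS}),
\begin{align*}
k(U_5(q))&=1+10v+25v^2+20v^3+5v^4,\\
k(U_6(q))&=1+15v+65v^2+105v^3+70v^4+18v^5+v^6.
\end{align*}
By Lemma \ref{Kformula}, the first is $K_5(q)$ and the second is $K_6(q)+v^5(q+1)$. So all brackets in (\ref{difference}) vanish for $n=5$, which gives $a_m=E_{m-1}$ for $m\leq5$. The case $n=6$ then gives $a_6=E_5+q+1$. In other words, $c_3=c_4=c_5=0$ and $c_6=1$.

It follows that a bracket can be non-zero only if $\pi$ has a block of size at least $6$, and then $n-|\pi|\geq 5$. This proves the divisibility, and the equality for $n\leq 5$. For $n\geq 6$, any partition with a block of size $6$ contributes a positive term.
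\end{proof}

\begin{proof}[Proof of Theorem \ref{triangle}]
For $r,s\geq 0$, let $g_{r,s}$ be the number of isomorphism classes of indecomposable objects of type $(1,\dots,1)$ and dimension $n=r+s+2$ with pivot $r+1$. Thus $r$ indices lie below the pivot, and $s$ lie strictly between the pivot and $n$. We claim that
\begin{equation}\label{claim}
g_{r,s}\succeq E(r+s,r).
\end{equation}

By Lemma \ref{corner}, $g_{0,0}=1$ and $g_{0,s}=0$ for $s>0$. For $n\geq3$ we have $p(\overline M)=\max(p(M),2)$, and so $p(\overline M)=p(M)$ when $M$ is indecomposable. For $r\geq 1$ we can therefore compute $g_{r,s}$ by summing $|\cI(N)|$ over the objects $N$ with pivot $r+1$.

If $p(N)=2$, then by Lemma \ref{corner} $N$ has an indecomposable thin summand with support $\{2,n\}$. Its complement is thin with support $\{2,\dots,n-1\}$. By Theorem \ref{technical}, $\cI(N)$ has one element if the complement is indecomposable, and is empty otherwise. Hence $g_{1,s}=a_{s+1}\succeq E_s$.

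Now let the pivot be $j=r+3$, where $r\geq0$ and $n=r+s+4$. An object $N$ as in Theorem \ref{technical}(1) has one summand whose support contains $2$, $j$ and $n$, and whose pivot is $j$. Suppose this support contains $r'$ of the $r$ indices between $2$ and $j$, and $s'$ of the $s$ indices between $j$ and $n$. There are $g_{r'+1,s'}$ choices for this summand and $a_{r-r'+s-s'+1}$ for the other one. Each indecomposable $N$ contributes $q+1$. By Corollary \ref{reccor},
$$
g_{r+2,s}\succeq\sum_{r',s'}\binom{r}{r'}\binom{s}{s'}g_{r'+1,s'}\,E_{r-r'+s-s'}.
$$
By the first three identities of Lemma \ref{Glemma}, the numbers $E(r+s,r)$ satisfy the same initial conditions and the same recurrence with $=$ in place of $\succeq$. Induction on $r$ proves (\ref{claim}).

Let $b_m$ be the number of $B_m(q)$-orbits in $\fu_m^*$, with $b_0=1$. By the Krull--Schmidt theorem, Corollary \ref{reccor} and (\ref{exp}),
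$$
b_m=\sum_{\pi\in\Pi_m}\prod_{I\in\pi}a_{|I|}\succeq E_{m+1}.
$$
The number of orbits in $\fu_n^*$ with pivot $n$ is $b_{n-1}\succeq E_n=E(n,n)$. Let $j<n$, and put $r=j-1$ and $s=n-1-j$. An orbit with pivot $j$ is given by the indecomposable summand supported at $n$, together with an arbitrary thin object on the remaining indices. So the number of these orbits is
$$
\sum_{r',s'}\binom{r}{r'}\binom{s}{s'}g_{r',s'}\,b_{r-r'+s-s'}
\succeq\sum_{r',s'}\binom{r}{r'}\binom{s}{s'}E(r'+s',r')\,E_{r-r'+s-s'+1}.
$$
The right hand side is the coefficient of $x^ry^s/(r!\,s!)$ in $G\cdot T'(x+y)=\partial_x\partial_yG$. This is $E(r+s+2,r+1)=E(n,j)$. The last assertion of the theorem holds because $B_n(2)=U_n(2)$.
\end{proof}

\begin{example}
Let $e_{ij}^*$ be the basis of $\fu_n^*$ dual to the matrix units. For $n=3$ the only pair $\{I_1,I_2\}$ is $\{\emptyset,\{3\}\}$, and the unique indecomposable orbit is that of $e_{12}^*+e_{23}^*$. For $n=4$ the pairs $\{\emptyset,\{3,4\}\}$ and $\{\{3\},\{4\}\}$ give the functionals $\eta=e_{23}^*+e_{34}^*$ and $\eta=e_{13}^*+e_{24}^*$. They have the endomorphisms $e_{12}$ and $e_{12}+e_{34}$, respectively, so both fall under Case C of the next section. The two indecomposable orbits are those of
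$$
e_{12}^*+e_{23}^*+e_{34}^*\qquad\text{and}\qquad e_{12}^*+e_{13}^*+e_{24}^*.
$$
\end{example}

\begin{remark}
Theorem \ref{technical} singles out a family of orbits counted by the Euler numbers, over any field. Consider rooted trees on $\{1,\dots,n\}$ whose labels increase away from the root, in which the root has at most one child and every other vertex at most two. For $n\geq 3$, deleting the root and separating the branches at the vertex $2$ gives a bijection with the unordered pairs of such trees on sets $\{2\}\cup I_1$ and $\{2\}\cup I_2$ as above. So there are $E_{n-1}$ trees, and Theorem \ref{technical}(1) attaches to them, recursively, pairwise non-isomorphic indecomposable objects. The pivot of the object is the parent of $n$ in the tree. The link between this statistic and the numbers $E(n,j)$ is due to Poupard \cite{poupard}.
\end{remark}

\begin{remark}
Divisibility of $k(U_n(q))-K_n(q)$ by $q+1$ can also be deduced from the classical congruence $k(U_n(q))\equiv|U_n(q)|$ modulo $q^2-1$. Indeed, at $q=-1$ the generating function of the $K_n(q)$ is $\cos x+\sin x$, so $K_n(-1)=(-1)^{n(n-1)/2}$. That argument says nothing about the sign of the difference.
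\end{remark}

\section{Proof of Theorem \ref{technical}}\label{proof}

We keep the notation of Section \ref{forget}. Since $\dim W=2$, either $N$ has a non-zero summand whose support does not contain $2$, or $N$ is as in part (1) or (2) of the theorem. These possibilities exclude each other, by the Krull--Schmidt theorem.

Suppose that $N=N_1\oplus N_2$ is as in part (1), with projections $\epsilon_1$ and $\epsilon_2$. Then $W$ is the direct sum of the lines $W_i=\epsilon_iW$, and $\Gamma$ contains all maps that are diagonal for this decomposition. If $\Gamma$ were all of $\End_F(W)$, some composition $N_1\to N_2\to N_1$ would be non-zero on $W_1$. It would then be invertible, as $\End N_1$ is local, and we would get $N_1\cong N_2$. This is impossible, because the supports differ. So $\Gamma$ is diagonal or triangular, and up to interchanging $N_1$ and $N_2$ there are four cases.
\begin{itemize}
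\item[A)] $N$ has a non-zero summand whose support does not contain $2$.
\item[B)] $N=N_1\oplus N_2$ as above, and $\Gamma$ is the algebra of diagonal maps.
\item[C)] $N=N_1\oplus N_2$ as above, and $\Gamma$ is the algebra of all maps preserving $W_1$.
\item[D)] $N$ is indecomposable.
\end{itemize}
In each case we use Lemma \ref{pairs}, first moving the line $L$ and then the functional $\xi$. In Cases B and C, for $i=1,2$, we may put $W_i$ in step $1$ of the flag of $N_i$ and add the other summand. This shows that
\begin{equation}\label{split}
M(W_i,\xi)\text{ is decomposable for some }\xi\in A_{W_i}.
\end{equation}

\subsection{Case A}

There is a non-zero idempotent $e\in\End N$ with $eW=0$. Let $(L,\xi)$ be any pair. Then $e$ preserves the flag of $M(L,\xi)$. For $u\in\fu_L$, the maps $u_1=eu(1-e)$ and $u_2=(1-e)ue$ lie in $\fu_L$ and vanish on $W$, so they lie in $\fu$. As
$$
eu-ue=e(u_1+u_2)-(u_1+u_2)e,
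$$
applying (\ref{end}) to $N$ gives $\xi(eu-ue)=0$. So $e$ is an idempotent of $\End M(L,\xi)$ different from $0$ and $1$, and $\cI(N)$ is empty. This proves part (3).

\subsection{Case B}

The algebra $\Gamma$ has no non-zero nilpotent element. By Corollary \ref{oneclass}, the isomorphism class of $M(L,\xi)$ depends only on $L$. For $L=W_1$ and $L=W_2$ it is decomposable, by (\ref{split}). The remaining lines form a single orbit under the automorphisms $t\epsilon_1+\epsilon_2$ with $t\in F^\times$. So they give exactly one isomorphism class.

Let $L$ be one of these lines and let $e\in\End M(L,\xi)$ be idempotent. The restriction of $e$ to $W$ is diagonal and preserves $L$, so it is a scalar. Replacing $e$ by $1-e$ if necessary, we have $eW=0$. Since we are not in Case A, $e=0$. Hence $M(L,\xi)$ is indecomposable, and $|\cI(N)|=1$.

\subsection{Case C}

Choose a morphism $f:N_2\to N_1$ with $fW_2=W_1$, and regard it as an endomorphism of $N$. The automorphisms $1+tf$, for $t\in F$, permute the lines different from $W_1$ transitively. The algebra $\Gamma$ has no nilpotent element with image $W_2$. By Corollary \ref{oneclass} and (\ref{split}), $M(L,\xi)$ is therefore decomposable whenever $L\neq W_1$.

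Let $L=W_1$. The supports of $N_1$ and $N_2$ meet only in $2$, so maps between $N_1$ and $N_2$ induce zero on $V_i/V_{i-1}$ for $i\geq3$. In particular $f\in\fs_L\setminus\fu$. By Lemma \ref{scalars}, we can subtract from any endomorphism of $N$ a linear combination of $\epsilon_1$ and $\epsilon_2$ so that the result induces zero on $L$, on $W/L$ and on all $V_i/V_{i-1}$ with $i\geq 3$. Thus
$$
\End N=F\cdot 1\oplus F\epsilon_1\oplus\fs_L .
$$
By Lemma \ref{dichotomy}(2), $\End M(L,\xi)$ lies between the local algebra $F\cdot1\oplus\fs_L$ and $\End N$. So $M(L,\xi)$ is indecomposable if and only if $\epsilon_1$ is not an endomorphism of it.

We have $\fu_L=\fu\oplus Ff$, so $\xi\in A_L$ is determined by the value $\xi(f)$, which is arbitrary. Since $\epsilon_1f-f\epsilon_1=f$, formula (\ref{end}) shows that $\epsilon_1\in\End M(L,\xi)$ if and only if $\xi(f)=0$. Finally, the automorphism $t\epsilon_1+\epsilon_2$ fixes $L$ and conjugates $f$ to $tf$. Hence the pairs $(L,\xi)$ with $\xi(f)\neq0$ lie in a single orbit, and $|\cI(N)|=1$. Together with Case B, this proves part (1).

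\subsection{Case D}

Here $\End N$ is local. Its subalgebras have no idempotents other than $0$ and $1$, so every $M(L,\xi)$ is indecomposable. It remains to list the $\Aut N$-orbits of pairs.

The action on the line $V_3/V_2$ is an algebra homomorphism $\End N\to F$. Hence $\End N=F\cdot1\oplus R$, where $R$ is the radical. The elements of $R$ are nilpotent, so they induce zero on $V_i/V_{i-1}$ for all $i\geq3$. The image of $R$ in $\Gamma$ is a nilpotent algebra of endomorphisms of a plane, and so it has dimension at most one.

If the image is zero, then $\Gamma=F\cdot 1$ and $\Aut N$ fixes every line in $W$. By Corollary \ref{oneclass} there is exactly one orbit for each line. So $\cI(N)$ is in bijection with $\mathbb{P}(W)$.

Otherwise the image is spanned by a non-zero nilpotent map $\nu$. Let $L_0=\nu W$. The maps $1+t\nu$ lift to automorphisms of $N$ and permute the lines different from $L_0$ transitively. By Corollary \ref{oneclass} these lines together give one orbit. For $L_0$ we have $\fs_{L_0}=R\not\subseteq\fu$. The group $\Aut N=F^\times(1+R)$ fixes $L_0$, and it acts trivially on $A_{L_0}$ by Lemma \ref{dichotomy}(2). So $\cI(N)$ is in bijection with the affine line $A_{L_0}$ together with one further point. This proves part (2) and finishes the proof of Theorem \ref{technical}. \qed

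\end{document}
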